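\documentclass{amsart}
\usepackage{fullpage,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\dg}{\operatorname{dg}}

\title{The complexity of recognizing coloring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coloring graphs, reconfiguration, graph recognition, Exponential Time Hypothesis}

\begin{document}

\begin{abstract}
The $k$-coloring graph $\C_k(G)$ has the proper $k$-colorings of $G$ as vertices, two being adjacent when they differ at one vertex of $G$. It is known to determine $G$ and $k$ whenever $k>\chi(G)$. We study how hard it is to decide whether a given $N$-vertex graph is a coloring graph in the first place, and find three regimes. With no restriction on $k$, the problem is NP-hard. With surplus colors, $k>\chi(G)$, it can be solved in time $N^{O(\log N/\log\log N)}$, and under the Exponential Time Hypothesis this exponent is optimal up to a constant factor. When $k$ exceeds the degeneracy of $G$ by at least three, the problem is solvable in polynomial time, and every isomorphism of coloring graphs comes from a graph isomorphism and permutations of the colors. We also show that for $k\ge\Delta(G)+2$, any ball of radius three in $\C_k(G)$ determines $G$.
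\end{abstract}

\maketitle

\section{Introduction}

A construction that remembers its input raises a second question: which objects does it produce? For line graphs both questions have good answers. Whitney \cite{Whi32} showed that a connected graph is determined by its line graph, with one exception, and line graphs can be recognized in linear time \cite{Rou73,Leh74}. This paper concerns the \emph{$k$-coloring graph} $\C_k(G)$. Its vertices are the proper colorings $V(G)\to[k]$, and its edges join colorings that disagree at exactly one vertex. Following Asgarli, Krehbiel, and Levinson \cite{AKL25}, we call it a \emph{surplus coloring graph} if $k>\chi(G)$ and a \emph{$\chi$-coloring graph} if $k=\chi(G)$.

The analogue of Whitney's theorem is known. Hogan, Scott, Tamitegama, and Tan \cite{HSTT24} showed that $\C_k(G)$ determines $G$ when $k$ is large. The condition was weakened to $k>\chi(G)$ independently in \cite{AKL25} and by Berthe, Brosse, Hearn, van den Heuvel, Hoppenot, and Pierron \cite{BBH25}. It is also shown in \cite{AKL25} that no surplus coloring graph is a $\chi$-coloring graph. The second question goes back to Beier, Fierson, Haas, Russell, and Shavo \cite{BFHRS16}, who asked which graphs are coloring graphs. Its algorithmic form is the following.

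\begin{center}
Given a graph $\C$, how hard is it to decide whether $\C\cong\C_k(G)$ for some $G$ and $k$?
\end{center}

For surplus coloring graphs, Algorithm~1 of \cite{AKL25} decides this by extracting a candidate pair $(G,k)$ and comparing $\C_k(G)$ with the input. Its authors point out that their algorithms are inefficient. Our main theorem determines how fast the problem can be solved. The lower bound assumes the Exponential Time Hypothesis (ETH), which asserts that $3$-SAT requires time exponential in the number of variables \cite{IP01}.

\begin{theorem}\label{thm:main}
Consider input graphs on $N$ vertices.
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{item:upper} Surplus coloring graphs can be recognized in time $N^{O(\log N/\log\log N)}$.
\item\label{item:lower} Unless ETH fails, no algorithm running in time $N^{o(\log N/\log\log N)}$ distinguishes surplus coloring graphs from graphs that are not coloring graphs at all. This holds even for connected inputs.
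\end{enumerate}
\end{theorem}

Under ETH the problem is therefore neither polynomial nor NP-hard. One might expect the final isomorphism test to be the obstacle, but that test takes almost polynomial time. The real difficulty is to certify that the candidate base graph has no colorings \emph{missing} from the input. We prove \eqref{item:lower} by hiding a formula with about $\log^2N/\log\log N$ variables in a base graph. The input is one component of its coloring graph, and further components exist exactly when the formula is satisfiable.

At the chromatic level the problem becomes harder, for a different reason: it is hard to decide whether the edges of the input can be assigned consistent colors.

\begin{theorem}\label{thm:np}
It is NP-hard to decide whether a graph is a coloring graph, even for bipartite graphs of maximum degree at most six.
\end{theorem}

With more colors the problem becomes easy. Let $\dg(G)$ denote the degeneracy of $G$.

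\begin{theorem}\label{thm:rigid}
The graphs $\C_k(G)$ with $k\ge\dg(G)+3$ can be recognized in polynomial time. Moreover, if $k\ge\dg(G)+3$ and $\phi\colon\C_k(G)\to\C_{k'}(G')$ is any isomorphism, then $k'=k$ and
\[
\phi(\alpha)(\iota(v))=\sigma_v(\alpha(v))\qquad\text{for all $\alpha$ and $v$,}
\]
where $\iota\colon G\to G'$ is an isomorphism and $\sigma_v$ is a permutation of $[k]$ that depends only on the component of $G$ containing $v$.
\end{theorem}

The second assertion fails for $k=\dg(G)+2$; see Remark~\ref{rem:sharp}. The running times above are measured against the coloring graph, which is usually exponentially larger than $G$. Berthe et al.\ \cite{BBH25} recover $G$ from a ball of radius two, in time polynomial in $k$ and $|V(G)|$, when $k>\min\{|V(G)|,2\Delta(G)\}$. One more step reaches the optimal condition in terms of the maximum degree.

\begin{theorem}\label{thm:local}
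If $k\ge\Delta(G)+2$, then $G$ can be computed, in time polynomial in $k$ and $|V(G)|$, from the unlabeled rooted ball of radius three around any vertex of $\C_k(G)$. This fails for $k=\Delta(G)+1$.
\end{theorem}

\begin{remark}
We leave several questions open. We do not know whether the problem in Theorem~\ref{thm:np} lies in NP. We also do not characterize the graphs $G$ determined by $\C_{\chi(G)}(G)$, a problem raised in \cite{AKL25}. Finally, Theorem~\ref{thm:main}\eqref{item:lower} concerns arbitrary inputs, and says nothing about inputs that are promised to be coloring graphs. If the input is promised to be a surplus coloring graph, its base graph can be found in polynomial time \cite{BBH25}.
\end{remark}

We close with related work and the sources of our tools. Earlier results on which graphs are coloring graphs treat particular families and forbidden subgraphs \cite{BFHRS16,ABFR18}, and related questions for Bell coloring graphs are studied in \cite{AKM25,Hea26}. The candidate graphs of Section~\ref{sec:def} are those of \cite{BBH25}, and derive from the square counting of \cite{HSTT24}. The closed walk through six hypercubes in Lemma~\ref{lem:np-no} is from \cite{AKL25}. Grouping edges by triangles and squares is a standard device for Cartesian products and their subgraphs \cite{Sab60,KP05}. Our lower bound uses frozen colorings of a product of complete graphs, a variant of an example in \cite{CvdHJ08}. It spreads a hard instance over a large palette, in the spirit of \cite{CFG17}. Another natural problem of intermediate, quasi-polynomial complexity is computing the VC dimension \cite{PY96}.

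\textbf{Structure of the paper.} Section~\ref{sec:def} collects notation and local facts. Section~\ref{sec:np} proves Theorem~\ref{thm:np}. Section~\ref{sec:surplus} has four parts: Section~\ref{sub:rigid} proves Theorem~\ref{thm:rigid}, Section~\ref{sub:upper} deduces Theorem~\ref{thm:main}\eqref{item:upper}, and Sections~\ref{sub:construction} and~\ref{sub:lower} prove Theorem~\ref{thm:main}\eqref{item:lower}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}.

\section{Definitions and Notation}\label{sec:def}

Graphs are finite, simple, and nonempty, colorings are proper, and $[k]=\{1,\dots,k\}$. The degeneracy $\dg(G)$ is the least $d$ such that every subgraph of $G$ has a vertex of degree at most $d$. Thus $\chi(G)\le\dg(G)+1$. A \emph{square} is an induced $4$-cycle.

Let $\alpha$ be a $k$-coloring of $G$. A color is \emph{free} at $v$ if it appears neither on $v$ nor on a neighbor of $v$. We write $F_\alpha(v)$ for the set of free colors, and call $v$ \emph{frozen} if this set is empty. For $x\in F_\alpha(v)$, let $\alpha[v\to x]$ be the coloring obtained by giving $v$ the color $x$. The step from $\alpha$ to $\alpha[v\to x]$ \emph{moves} $v$. Its \emph{label} is $(v,\alpha(v),x)$, and its \emph{target} is $x$.

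In an arbitrary graph, two distinct neighbors of a vertex $\alpha$ \emph{conflict at $\alpha$} if they are nonadjacent and $\alpha$ is their only common neighbor.

\begin{lemma}\label{lem:local}
Let $\beta=\alpha[u\to x]$ and $\gamma=\alpha[v\to y]$ be distinct neighbors of $\alpha$ in $\C_k(G)$.
\begin{enumerate}
\item $\beta$ and $\gamma$ are adjacent if and only if $u=v$. Hence the edges of a triangle move the same vertex.
\item $\beta$ and $\gamma$ conflict at $\alpha$ if and only if $uv\in E(G)$ and $x=y$.
\item Opposite edges of a square, traversed in the same direction, have the same label.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=v$, then $\beta$ and $\gamma$ differ only at $u$. Otherwise they differ exactly at $u$ and $v$. A common neighbor other than $\alpha$ must then be obtained from $\alpha$ by making both changes. That assignment is proper unless $uv\in E(G)$ and $x=y$. All three statements follow.
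\end{proof}

\begin{definition}[\cite{BBH25}]
For a vertex $\alpha$ of a graph $\C$, the \emph{candidate graph} $G_\alpha$ has a vertex for each component of the subgraph induced by the neighbors of $\alpha$. Two components are adjacent if a member of one conflicts at $\alpha$ with a member of the other. A \emph{best candidate} of $\C$ is a candidate graph with the most vertices and, subject to that, the most edges. We allow candidate graphs to be empty.
\end{definition}

\begin{lemma}[\cite{BBH25,AKL25}]\label{lem:candidate}
Let $\C$ be a union of components of $\C_k(G)$ that contains a coloring omitting some color. Then every best candidate of $\C$ is isomorphic to $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the vertices of $G_\alpha$ correspond to the vertices of $G$ that are not frozen in $\alpha$, and $G_\alpha$ is a subgraph of $G$. If $\alpha$ omits a color, that color is free at every vertex, so $G_\alpha\cong G$.
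\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $k\ge\chi(G)$.
\begin{enumerate}
\item If $k\ge2$ and $\C_k(G)$ is connected, then every vertex of $G$ is moved by some edge of $\C_k(G)$.
\item If $k=\chi(G)$, then the symmetric group $S_k$ acts freely on the vertices of $\C_k(G)$ by automorphisms, and every coloring has a frozen vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Permuting colors shows that each vertex receives every color in some coloring, which gives (1). If $k=\chi(G)$, every coloring uses all colors, so the action is free. If no vertex were frozen, we could move each vertex of one color class to a free color and obtain a $(k-1)$-coloring.
\end{proof}

The last lemma is standard \cite{DFFV06,CvdHJ08}.

\begin{lemma}\label{lem:lists}
Let $\dg(G)\le d$, and give each vertex a list of permitted colors. If all lists have size at least $d+1$, then $G$ has a coloring from the lists. If all have size at least $d+2$, then any two such colorings are joined by single-vertex recolorings within the lists.
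\end{lemma}

\begin{proof}
Delete a vertex $z$ of degree at most $d$ and use induction. Any coloring of $G-z$ extends to $z$. During one recoloring step in $G-z$, at most $d+1$ colors appear on the neighbors of $z$, so we can first give $z$ a color that avoids them all. At the end, give $z$ its required color.
\end{proof}

\section{Coloring Graphs at the Chromatic Level Are NP-Hard to Recognize}\label{sec:np}

We reduce from $4$-colorability, which is NP-complete \cite{GJ79}. Let $H$ be a graph with at least one edge. We first build two trees, each starting from a path.

On the path for $T_1$, mark a group of two consecutive vertices $p_{e,a},p_{e,b}$ for each edge $e=ab$ of $H$. On the path for $T_2$, mark a group consisting of one vertex $q_a$ for each vertex $a$ of $H$. Call the marked vertices \emph{ports}. Leave exactly six unmarked vertices between consecutive groups, and at least one at each end of each path. Finally, attach a new leaf $\ell(p)$ to every port $p$.

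Let $D$ be the Cartesian product $T_1\,\square\,T_2$ with the vertices
\[
\bigl(\ell(p_{e,a}),\ \ell(q_a)\bigr),\qquad e\in E(H),\ a\in e,
\]
deleted. It is connected and bipartite, with maximum degree at most six. We arrange that $5\nmid|V(D)|$. To do so, lengthen an end of $T_2$ if necessary so that $5\nmid|V(T_2)|$, and then lengthen an end of $T_1$ if necessary. Write $24D$ for the disjoint union of $24$ copies of $D$.

\begin{lemma}\label{lem:np-yes}
If $H$ is $4$-colorable, then $24D\cong\C_4(G)$ for some graph $G$.
\end{lemma}

\begin{proof}
Let $f\colon V(H)\to\mathbb Z_4$ be a coloring. We construct a map $h\colon V(T_1)\cup V(T_2)\to\mathbb Z_4$ that takes different values on distinct vertices at distance at most two. Set
\[
h(q_a)=h(p_{e,a})=f(a),\qquad h(\ell(q_a))=f(a)+1,
\]
and for $e=ab$ choose $h(\ell(p_{e,a}))\notin\{f(a),f(b),f(a)+1\}$. Every port has degree three, so we can give its unmarked neighbors on the path the values still missing from its closed neighborhood. The ends of the paths can then be filled in greedily.

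Between consecutive groups, four vertices $x_1,x_2,x_3,x_4$ remain. Two values are available for each of $x_1,x_4$ and three for each of $x_2,x_3$, and every pair except $x_1,x_4$ must differ. If $x_1$ and $x_4$ have a common available value, give it to both, which leaves at least two values for each of $x_2,x_3$. Otherwise, the value unavailable to $x_2$ is also unavailable to $x_1$, and hence available to $x_4$. Give it to $x_4$, and then choose values for $x_1,x_3,x_2$ in this order.

The graph $G$ consists of a clique $\{z_j:j\in\mathbb Z_4\}$ and one vertex for each edge of $T_1$ and $T_2$. The vertex for the tree edge $xx'$ is adjacent to the two $z_j$ with $j\notin\{h(x),h(x')\}$. Vertices for tree edges with a common endpoint are adjacent. In addition, the vertex for $p_{e,a}\ell(p_{e,a})$ is adjacent to the vertex for $q_a\ell(q_a)$.

The clique is frozen in every $4$-coloring. By symmetry, it suffices to show that the colorings giving each $z_j$ the color $j$ induce a copy of $D$. In such a coloring each tree edge $xx'$ has color $h(x)$ or $h(x')$, and we say that it \emph{chooses} the corresponding endpoint. Two edges meeting at $x$ share only the possible color $h(x)$. So the constraint inside a tree is that no vertex is chosen twice. Such a choice misses exactly one vertex of the tree, the \emph{hole}, and is determined by it: every edge chooses its endpoint farther from the hole. Two such choices differ on exactly the edges of the path between their holes.

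The edges $p_{e,a}\ell(p_{e,a})$ and $q_a\ell(q_a)$ share only the possible color $f(a)$. They both receive it exactly when the holes are $\ell(p_{e,a})$ and $\ell(q_a)$. Recording the two holes therefore gives an isomorphism onto $D$.
\end{proof}

\begin{lemma}\label{lem:np-no}
If $24D\cong\C_k(G)$ for some $G$ and $k$, then $H$ is $4$-colorable.
\end{lemma}

\begin{proof}
Consider any one copy of $D$, and a directed edge $xx'$ of $T_1$. The vertices $y$ for which both $(x,y)$ and $(x',y)$ lie in $D$ form a subtree of $T_2$, since only leaves can be missing. By Lemma~\ref{lem:local}(3), all the steps from $(x,y)$ to $(x',y)$ have the same label. The same holds with the trees interchanged. So every directed tree edge has a label. A closed walk in a tree uses each edge equally often in both directions. Hence in every closed walk of $\C_k(G)$, each label $(v,c,c')$ occurs as often as $(v,c',c)$.

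We claim that $k=\chi(G)$. Since $\C_k(G)$ is disconnected, $G$ has an edge. Suppose that a coloring omits color $3$. We may assume that it has nonempty color classes $A$ and $B$ of colors $1$ and $2$. One vertex at a time, recolor $A$ to $3$, then $B$ to $1$, $A$ to $2$, $B$ to $3$, $A$ to $1$, and $B$ to $2$. In this closed walk a vertex of $A$ goes from $1$ to $3$ but never from $3$ to $1$. This contradiction proves the claim. By Lemma~\ref{lem:symmetry}(2), $k!$ divides $24|V(D)|$, so $k\le4$.

Now fix one copy of $D$. For distinct neighbors $x',x''$ of $x$ in $T_1$ and a non-leaf $y$ of $T_2$, the vertices $(x',y)$ and $(x'',y)$ conflict at $(x,y)$. By Lemma~\ref{lem:local}(2), all directed edges leaving $x$ have the same target, which we call $h(x)$. Define $h$ on $T_2$ in the same way. If $x$ and $x'$ are adjacent, the step from $x$ to $x'$ changes a color from $h(x')$ to $h(x)$, so $h(x)\ne h(x')$.

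Because $(\ell(p_{e,a}),\ell(q_a))$ was deleted, the vertices $(\ell(p_{e,a}),q_a)$ and $(p_{e,a},\ell(q_a))$ conflict at $(p_{e,a},q_a)$. Thus $h(p_{e,a})=h(q_a)$. For every edge $e=ab$ of $H$ we obtain
\[
h(q_a)=h(p_{e,a})\ne h(p_{e,b})=h(q_b).
\]
So $a\mapsto h(q_a)$ is a coloring of $H$ with at most four colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The graph $24D$ can be built from $H$ in polynomial time. By Lemmas~\ref{lem:np-yes} and~\ref{lem:np-no}, it is a coloring graph if and only if $H$ is $4$-colorable.
\end{proof}

\section{Recognizing Surplus Coloring Graphs Takes Quasi-Polynomial Time}\label{sec:surplus}

We first treat $k\ge\dg(G)+3$, where the coordinates of a coloring graph can be read off directly. In the remaining surplus cases, the base graph and the palette are both polylogarithmic in $N$, and this gives the upper bound. We then construct base graphs that are as large as this argument allows, and use them for the lower bound.

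\subsection{Three colors above the degeneracy}\label{sub:rigid}

\begin{definition}
The \emph{edge classes} of a graph are the classes of the smallest equivalence relation on its edges in which edges of a triangle are equivalent and opposite edges of a square are equivalent.
\end{definition}

In $\C_k(G)$, let $E_v$ be the set of edges that move $v$, and let $X_{v,x}$ be the set of colorings that give $v$ the color $x$.

\begin{lemma}\label{lem:classes}
Let $k\ge\dg(G)+3$.
\begin{enumerate}
\item The edge classes of $\C_k(G)$ are the sets $E_v$.
\item After the edges of $E_v$ are deleted, the components are $X_{v,1},\dots,X_{v,k}$.
\item For $u\ne v$, we have $X_{u,x}\cap X_{v,y}=\emptyset$ if and only if $uv\in E(G)$ and $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=k-3$. Fixing the color of one vertex leaves lists of size at least $d+2$ on the other vertices, and fixing two leaves lists of size at least $d+1$. So (2) and (3) follow from Lemma~\ref{lem:lists}.

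By Lemma~\ref{lem:local}, each edge class lies in a single set $E_v$. We show by induction on $|V(G)|$ that all edges of $E_v$ are equivalent. This is clear for one vertex. Otherwise let $z$ have degree at most $d$.

Suppose that $v=z$. The extensions of a coloring $\gamma$ of $G-z$ form a clique of size at least three, and the edges of this clique are equivalent. If $\gamma$ and $\gamma'$ are adjacent, at least two colors for $z$ extend both, so a square links their two cliques. Since $\C_k(G-z)$ is connected, all of $E_z$ is one class.

Suppose that $v\ne z$. Every edge of $E_v$ restricts to an edge of $\C_k(G-z)$ that moves $v$. Two distinct edges with the same restriction are opposite in a square. Across the colorings in a triangle or square of $\C_k(G-z)$, at most $d+2$ colors appear on the neighbors of $z$. So the triangle or square lifts to $\C_k(G)$ with the color of $z$ held constant. The claim now follows from the induction hypothesis.
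\end{proof}

\begin{algorithm}[Recognition by Edge Classes]\label{algo:rigid}
Given a graph $\C$, proceed as follows.
\begin{enumerate}
\item Reject unless $\C$ is connected and has an edge. Compute its edge classes $E_1,\dots,E_n$.
\item Call the components left after deleting $E_i$ the \emph{$i$-blocks}. Reject unless the number $k$ of $i$-blocks is the same for every $i$.
\item Define $G$ on $[n]$ by joining distinct $i,j$ when some $i$-block is disjoint from some $j$-block. Reject unless $k\ge\dg(G)+3$ and, for every edge $ij$, disjointness is a perfect matching between the $i$-blocks and the $j$-blocks.
\item Choose a rooted spanning tree in each component of $G$. Number the blocks of each root by $[k]$ arbitrarily. Propagate the numbering along the trees so that matched blocks receive equal numbers. Let $\Phi(\alpha)(i)$ be the number of the $i$-block containing $\alpha$.
\item Accept if $\Phi$ is injective, every $\Phi(\alpha)$ is a coloring of $G$, and $\Phi$ maps the neighbors of each $\alpha$ onto the neighbors of $\Phi(\alpha)$ in $\C_k(G)$. Otherwise reject.
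\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Algorithm~\ref{algo:rigid} runs in polynomial time. By Lemma~\ref{lem:classes}, it accepts every $\C_k(G)$ with $k\ge\dg(G)+3$. Conversely, if it accepts, then $\Phi$ is an isomorphism onto a component of $\C_k(G)$, and that graph is connected by Lemma~\ref{lem:lists}.

Now let $\phi\colon\C_k(G)\to\C_{k'}(G')$ be an isomorphism, where $k\ge\dg(G)+3$. It preserves edge classes, so the images of the edges in $E_v$ all move one vertex $\iota(v)$ of $G'$. At a coloring that omits a color, there are edges moving any two given vertices $u\ne v$, and they lie in no common triangle. Hence $\iota(u)\ne\iota(v)$. By Lemma~\ref{lem:symmetry}(1), $\iota$ is also surjective.

By Lemma~\ref{lem:classes}(2), the color $\phi(\alpha)(\iota(v))$ is constant for $\alpha\in X_{v,x}$. Call it $\sigma_v(x)$. For $x\ne y$, the graph $G$ has a coloring that avoids both colors, so some edge of $E_v$ joins $X_{v,x}$ to $X_{v,y}$. Thus $\sigma_v$ is injective. It is surjective because $\iota(v)$ receives every color in some coloring. In particular $k'=k$.

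If $u\ne v$ are nonadjacent, Lemma~\ref{lem:classes}(3) gives a coloring of $G'$ in which $\iota(u)$ and $\iota(v)$ have the same color, so they are nonadjacent. If $uv\in E(G)$ and $x\in[k]$, take a coloring $\alpha$ that omits $x$. Then $\alpha[u\to x]$ and $\alpha[v\to x]$ conflict at $\alpha$, so their images conflict at $\phi(\alpha)$. By Lemma~\ref{lem:local}(2), $\iota(u)\iota(v)\in E(G')$ and $\sigma_u(x)=\sigma_v(x)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $G$ be $K_{d+2}$ with one edge $uw$ deleted, where $d\ge1$, and let $k=d+2=\dg(G)+2$. Fix a coloring of $G-u-w$. Its two extensions in which $u$ and $w$ have different colors have the same neighbors in $\C_k(G)$, so exchanging them is an automorphism. This automorphism fixes an edge that moves $u$, and it fixes colorings that give $u$ any prescribed color. If it had the form in Theorem~\ref{thm:rigid}, we would have $\iota(u)=u$ and $\sigma_u=\mathrm{id}$. But it changes the color of $u$ in two colorings.
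\end{remark}

\subsection{The upper bound}\label{sub:upper}

\begin{lemma}\label{lem:small}
Let $k>\chi(G)$, and let $N=|V(\C_k(G))|$. Then $\chi(G)!\le N$ and $|V(G)|\le\chi(G)\log_2N$.
\end{lemma}

\begin{proof}
Take a coloring with $\chi(G)$ colors. Permuting these colors gives $\chi(G)!$ colorings. Some color class has at least $|V(G)|/\chi(G)$ vertices, and each of its subsets can be given an unused color.
\end{proof}

We use the theorem of Grohe, Neuen, and Schweitzer \cite{GNS23}: for an absolute constant $c$, isomorphism of $N$-vertex graphs of maximum degree $\Delta\ge2$ can be decided in time $N^{O((\log\Delta)^c)}$.

\begin{algorithm}[Surplus Recognition]\label{algo:surplus}
Given a graph $\C$ on $N$ vertices, proceed as follows.
\begin{enumerate}
\item Accept if Algorithm~\ref{algo:rigid} accepts.
\item Compute a best candidate $G$, and let $n=|V(G)|$. Let $t$ be the largest integer with $t!\le N$. Reject unless $1\le n\le t\log_2N$.
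\item For all $S\subseteq V(G)$ and $0\le j\le n+1$, compute the number $a_j(S)$ of $j$-colorings of $G[S]$. Start from $a_0(\emptyset)=1$ and $a_0(S)=0$ for $S\neq\emptyset$, and use
\[
a_j(S)=\sum_{I\subseteq S\text{ independent}}a_{j-1}(S\setminus I).
\]
\item For each $k\in[n+1]$ with $a_{k-1}(V(G))>0$ and $a_k(V(G))=N$, construct $\C_k(G)$. Accept if it has the same maximum degree as $\C$ and the test of \cite{GNS23} finds them isomorphic. If no $k$ succeeds, reject.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:upper}]
Every accepted input is a surplus coloring graph. Conversely, let $\C\cong\C_k(G_0)$ with $k>\chi(G_0)$. If $k\ge\dg(G_0)+3$, Step~1 accepts. Otherwise $k\le|V(G_0)|+1$. By Lemma~\ref{lem:candidate} we have $G\cong G_0$, and by Lemma~\ref{lem:small} Step~2 does not reject. So Step~4 accepts.

Since $t=O(\log N/\log\log N)$, after Step~2 we have $n=O(\log^2N/\log\log N)$. Step~3 takes time $3^n n^{O(1)}$. To list the colorings in Step~4, choose the color classes one at a time, following only positive terms of the recurrence. There are no dead ends, so each of the $N$ colorings costs time $2^n n^{O(1)}$. The maximum degree of $\C_k(G)$ is at most $n^2$, so each isomorphism test takes time $N^{(\log\log N)^{O(1)}}$. The total is $N^{O(\log N/\log\log N)}$.
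\end{proof}

\subsection{Hiding a formula outside one component}\label{sub:construction}

Call a CNF formula \emph{sparse} if every clause has one, two, or three literals on distinct variables, and every variable occurs in at most three clauses. Under ETH, satisfiability of sparse formulas with $m$ variables cannot be decided in time $2^{o(m)}$. Indeed, the sparsification lemma \cite{IPZ01} gives this for $3$-CNF formulas with linearly many clauses. One then replaces the occurrences of each variable by new variables linked in a cycle of implications \cite{Tov84}.

Fix a sparse formula $\Psi$ with $m\ge2$ variables. It has at most $3m$ clauses. Put
\[
s=\bigl\lceil\sqrt{m\log_2m}\,\bigr\rceil,\qquad q=\lceil m/s\rceil,\qquad k=4q+14 .
\]

We first encode $\Psi$ as a list coloring problem in which every color is rare. Each variable shares a clause with at most six others. So we can split the variables into seven classes, none containing two variables of one clause. Cut these classes into at most $q+7$ groups of size at most $s$. Reserve two colors of $[k]$ for each group, one for its positive literals and one for its negative literals. Write $c(\lambda)$ for the color of a literal $\lambda$.

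Let $B$ be the bipartite graph joining each clause to its variables. Give a variable $\xi$ the list $L(\xi)=\{c(\xi),c(\neg\xi)\}$, and give a clause the list of colors of its literals. Read a coloring of the variables as a truth assignment in which each variable has the color of its false literal. The variables of a clause lie in different groups, so the clause can receive the color $c(\lambda)$ of its literal $\lambda$ exactly when $\lambda$ is true. Thus $B$ has a coloring from the lists if and only if $\Psi$ is satisfiable. Every color lies in at most $s+3s=4s$ lists.

Next we arrange the vertices of $B$ in \emph{rows} $1,\dots,k-1$. Put the variables in the first $q$ rows and the clauses in the next $3q$ rows, with at most $s$ in each row. To every row $i$, add $k$ new vertices $(i,1),\dots,(i,k)$, called \emph{anchors}, with lists $L(i,x)=\{x\}$.

\begin{definition}
The vertices of $G_\Psi$ are the anchors and the vertices of $B$. Two of them are adjacent if they lie in different rows and either their lists are disjoint or they are adjacent in $B$.
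\end{definition}

Write $G=G_\Psi$ and $n=|V(G)|\le k^2+4m$. The rows are independent sets, and the anchors $(i,i)$ form a clique, so $\chi(G)=k-1$. We will use the following property repeatedly.
\begin{itemize}
\item[$(*)$] A vertex outside row $i$ is adjacent to all but at most three anchors of row $i$. An anchor outside row $i$ is adjacent to all but one of them.
\end{itemize}

For a bijection $\rho\colon\{0,1,\dots,k-1\}\to[k]$ and an independent set $S$ of $G$, let $\langle\rho,S\rangle$ be the coloring that gives $\rho(0)$ to $S$ and $\rho(i)$ to the rest of row $i$. Call these colorings \emph{standard}. The pair $(\rho,S)$ is \emph{normal} if every row has at least four anchors outside $S$.

\begin{lemma}\label{lem:two-kinds}
Every $k$-coloring of $G$ either uses all $k$ colors on the anchors of some row, or equals $\langle\rho,S\rangle$ for a normal pair $(\rho,S)$. Colorings of the first kind exist if and only if $\Psi$ is satisfiable.
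\end{lemma}

\begin{proof}
Suppose that every row repeats a color on its anchors, and choose one such color for each row. By $(*)$, it appears on no anchor of any other row. The $k-1$ chosen colors are therefore distinct, and only one color is left over. So the anchors of each row $i$ use at most two colors, and one of them, say $\rho(i)$, appears on at least $k/2\ge4$ of these anchors. By $(*)$, the color $\rho(i)$ appears nowhere outside row $i$. Let $\rho(0)$ be the color different from $\rho(1),\dots,\rho(k-1)$, and let $S$ be its class. The coloring is $\langle\rho,S\rangle$, and the pair is normal.

Now suppose that the anchors of some row $i$ use all $k$ colors. After permuting colors, $(i,x)$ has color $x$ for every $x$. An anchor $(j,x)$ of another row is adjacent to every $(i,y)$ with $y\ne x$, so it also has color $x$. A vertex of $B$ is then adjacent to an anchor of every color outside its list, so it is colored from its list. All edges of $B$ are edges of $G$, and hence $\Psi$ is satisfiable.

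Conversely, suppose that $\Psi$ is satisfiable. Color $B$ from its lists, and give each anchor $(i,x)$ the color $x$. Adjacent vertices of $G$ have disjoint lists or are adjacent in $B$, so this is a coloring of $G$. It is of the first kind.
\end{proof}

Let $\C_\Psi$ be the subgraph of $\C_k(G)$ induced by the standard colorings.

\begin{lemma}\label{lem:component}
The graph $\C_\Psi$ is a component of $\C_k(G)$, and it is all of $\C_k(G)$ if and only if $\Psi$ is unsatisfiable. It has $2^{O(\sqrt{m\log m})}$ vertices and can be constructed in time $2^{O(\sqrt{m\log m})}$.
\end{lemma}

\begin{proof}
A standard coloring uses at most two colors on each row, and its neighbors use at most three. By Lemma~\ref{lem:two-kinds}, its neighbors are standard, and nonstandard colorings exist exactly when $\Psi$ is satisfiable.

Removing the vertices of $S$ one at a time joins $\langle\rho,S\rangle$ to $\langle\rho,\emptyset\rangle$. If $S$ is row $i$, then $\langle\rho,S\rangle=\langle\rho',\emptyset\rangle$, where $\rho'$ is $\rho$ with its values at $0$ and $i$ exchanged. These transpositions generate the symmetric group, so $\C_\Psi$ is connected.

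A nonneighbor of a vertex $v$ either lies in the row of $v$ or has a list meeting $L(v)$. There are at most
\[
(k+s)+3(k+4s)=4k+13s
\]
such vertices. So $G$ has at most $1+n2^{4k+13s}$ independent sets, which can be listed by choosing a vertex and a set of its nonneighbors. Multiplying by $k!$ bounds the number of standard colorings. Both $k\log k$ and $s$ are $O(\sqrt{m\log m})$, which gives the stated bounds.
\end{proof}

\subsection{The lower bound}\label{sub:lower}

It remains to show that if $\Psi$ is satisfiable, no other base graph can account for $\C_\Psi$.

\begin{lemma}\label{lem:not-surplus}
If $\Psi$ is satisfiable, then $\C_\Psi$ is not a surplus coloring graph.
\end{lemma}

\begin{proof}
Suppose that $\C_\Psi\cong\C_{k'}(G')$ with $k'>\chi(G')$. The component $\C_\Psi$ contains the colorings $\langle\rho,\emptyset\rangle$, which omit a color. By Lemma~\ref{lem:candidate}, its best candidate is isomorphic to both $G$ and $G'$. Hence $k'>\chi(G)=k-1$, and $\C_{k'}(G')$ has at least as many vertices as $\C_k(G)$. This contradicts Lemma~\ref{lem:component}.
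\end{proof}

\begin{lemma}\label{lem:not-chi}
The graph $\C_\Psi$ is not a $\chi$-coloring graph.
\end{lemma}

\begin{proof}
Let $A$ be the set of the $k!$ colorings $\langle\rho,\emptyset\rangle$. We first describe $A$ intrinsically. Write any vertex of $\C_\Psi$ as $\langle\rho,S\rangle$ with $(\rho,S)$ normal. By $(*)$, a vertex of row $i$ can move only between $\rho(i)$ and $\rho(0)$. So $\langle\rho,S\rangle$ has degree at most $n$, with equality if $S=\emptyset$. If $v\in S$, then any neighbor of $v$ lies outside $S$ and is frozen, and $v$ has a neighbor by $(*)$. Thus $A$ is exactly the set of vertices of degree $n$.

The same description shows that every edge joins $\langle\rho,S\rangle$ to $\langle\rho,S\cup\{v\}\rangle$ for some $\rho$, $S$, and $v$. Removing the vertices of $S$ one at a time gives a sequence of squares. So every edge of $\C_\Psi$ is in the same edge class as an edge incident to $A$.

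Suppose that $\C_\Psi\cong\C_{k'}(G')$ with $k'=\chi(G')$. By Lemma~\ref{lem:symmetry}(2), $S_{k'}$ acts freely on $\C_\Psi$. It preserves $A$, so $k'!$ divides $k!$. At a member of $A$, the $k-1$ neighbors obtained by moving the anchors $(i,i)$ conflict pairwise. By Lemma~\ref{lem:local}(2), in $G'$ they correspond to $k-1$ pairwise adjacent vertices with a common free color. Hence $k'\ge k$. It follows that $k'=k$ and that $S_{k'}$ is transitive on $A$.

Permuting colors does not change which vertices are frozen. So there is a set $M\subseteq V(G')$ that is the set of non-frozen vertices at every member of $A$. Edges in one class move the same vertex of $G'$, so every edge of $\C_\Psi$ moves a vertex of $M$. Since $\C_\Psi$ is connected, Lemma~\ref{lem:symmetry}(1) gives $M=V(G')$. The members of $A$ then have no frozen vertex, contrary to Lemma~\ref{lem:symmetry}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:lower}]
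Given a sparse formula $\Psi$ with $m$ variables, construct the connected graph $\C_\Psi$ in time $2^{o(m)}$. If $\Psi$ is unsatisfiable, it is the surplus coloring graph $\C_k(G_\Psi)$. If $\Psi$ is satisfiable, it is not a coloring graph, by Lemmas~\ref{lem:not-surplus} and~\ref{lem:not-chi}.

Its order $N\ge k!$ tends to infinity with $m$, and $\log N=O(\sqrt{m\log m})$. The function $x^2/\log x$ is eventually increasing, so
\[
\frac{\log^2N}{\log\log N}=O(m).
\]
An algorithm distinguishing the two cases in time $N^{o(\log N/\log\log N)}$ would therefore decide $\Psi$ in time $2^{o(m)}$, contradicting ETH.
\end{proof}

\section{With \texorpdfstring{$\Delta+2$}{Delta+2} Colors, Every Ball of Radius Three Determines the Base Graph}\label{sec:local}

Let $k\ge\Delta+2$, where $\Delta=\Delta(G)$, and fix a coloring $\alpha$. No vertex is frozen in any coloring. By Lemma~\ref{lem:local}(1), the components of the neighborhood of $\alpha$ are the cliques
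\[
K_\alpha(v)=\{\alpha[v\to x]:x\in F_\alpha(v)\},\qquad v\in V(G).
\]
We use these cliques as names for the vertices of $G$.

Let $\beta=\alpha[w\to z]$. A vertex $u\ne w$ is \emph{traceable at $\beta$} if some member of $K_\alpha(u)$ has a common neighbor with $\beta$ other than $\alpha$. That common neighbor lies in $K_\beta(u)$, so it identifies this clique among the cliques at $\beta$. By Lemma~\ref{lem:local}(2), $u$ is traceable whenever it has a free color other than $z$.

\begin{algorithm}[Local Reconstruction]\label{algo:local}
Declare distinct vertices $u$ and $v$ adjacent if one of the following holds, possibly after exchanging $u$ and $v$.
\begin{enumerate}
\item A member of $K_\alpha(u)$ conflicts at $\alpha$ with a member of $K_\alpha(v)$.
\item For some $\beta\in K_\alpha(v)$ at which $u$ is traceable, $|K_\beta(u)|\ne|K_\alpha(u)|$.
\item For some neighbor $\beta$ of $\alpha$ at which $u$ and $v$ are both traceable, a member of $K_\beta(u)$ conflicts at $\beta$ with a member of $K_\beta(v)$.
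\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The tests involve only the ball of radius three around $\alpha$, which has $O(k^3|V(G)|^3)$ vertices. Tests (1) and (3) imply $uv\in E(G)$ by Lemma~\ref{lem:local}(2). Test (2) does too, because moving $v$ changes the free colors only at $v$ and its neighbors.

Conversely, let $uv\in E(G)$ and write $F=F_\alpha$. If $F(u)$ and $F(v)$ meet, test (1) succeeds. So assume that they are disjoint and that $|F(u)|\le|F(v)|$.

Suppose that $|F(u)|=1$. The neighbors of $u$ then use $k-2\ge\Delta$ colors, so their colors are distinct. Move $v$ to a free color. The vertex $u$ keeps its free color and gains $\alpha(v)$, so test (2) succeeds.

Now suppose that $|F(u)|\ge2$. Every color of $F(v)$ differs from $\alpha(u)$ and is not free at $u$, so it appears on a neighbor of $u$. If each appeared at least twice, the neighbors of $u$ would use at most $\Delta-|F(v)|$ colors. This would give
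\[
|F(u)|\ge k-1-\Delta+|F(v)|>|F(v)|,
\]
a contradiction. So some $x\in F(v)$ appears on exactly one neighbor $w$ of $u$, and $w\ne v$. Move $w$ to any free color. Both $u$ and $v$ are traceable, since each had at least two free colors. The color $x$ is now free at both, so test (3) succeeds.

Finally, $K_k$ and the disjoint union of two copies of $K_k$ both have maximum degree $k-1$, and their $k$-coloring graphs have no edges. Thus for $k=\Delta+1$, no ball of any radius determines the base graph in general.
\end{proof}

\begin{thebibliography}{CvdHJ08}

\bibitem[ABFR18]{ABFR18} F. Alvarado, A. Butts, L. Farquhar, and H. M. Russell, \emph{Forbidden subgraphs of coloring graphs}, Involve \textbf{11} (2018).

\bibitem[AKL25]{AKL25} S. Asgarli, S. Krehbiel, and H. W. Levinson, \emph{Coloring graphs as complete graph invariants}, arXiv:2504.20978 (2025).

\bibitem[AKM25]{AKM25} S. Asgarli, S. Krehbiel, and S. MacLean, \emph{Bell coloring graphs: realizability and reconstruction}, arXiv:2512.10177 (2025).

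\bibitem[BBH+25]{BBH25} G. Berthe, C. Brosse, B. Hearn, J. van den Heuvel, P. Hoppenot, and T. Pierron, \emph{Determining a graph from its reconfiguration graph}, arXiv:2504.19783 (2025).

\bibitem[BFH+16]{BFHRS16} J. Beier, J. Fierson, R. Haas, H. M. Russell, and K. Shavo, \emph{Classifying coloring graphs}, Discrete Math. \textbf{339} (2016).

\bibitem[CFG+17]{CFG17} M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki, and A. Soca{\l}a, \emph{Tight lower bounds on graph embedding problems}, J. ACM \textbf{64} (2017).

\bibitem[CvdHJ08]{CvdHJ08} L. Cereceda, J. van den Heuvel, and M. Johnson, \emph{Connectedness of the graph of vertex-colourings}, Discrete Math. \textbf{308} (2008).

\bibitem[DFFV06]{DFFV06} M. Dyer, A. D. Flaxman, A. M. Frieze, and E. Vigoda, \emph{Randomly coloring sparse random graphs with fewer colors than the maximum degree}, Random Structures Algorithms \textbf{29} (2006).

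\bibitem[GJ79]{GJ79} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem[GNS23]{GNS23} M. Grohe, D. Neuen, and P. Schweitzer, \emph{A faster isomorphism test for graphs of small degree}, SIAM J. Comput. \textbf{52} (2023).

\bibitem[Hea26]{Hea26} B. Hearn, \emph{Reconstructing a graph from its Bell colouring graph}, arXiv:2604.13005 (2026).

\bibitem[HSTT24]{HSTT24} E. Hogan, A. Scott, Y. Tamitegama, and J. Tan, \emph{A note on graphs of $k$-colourings}, arXiv:2402.04237 (2024).

\bibitem[IP01]{IP01} R. Impagliazzo and R. Paturi, \emph{On the complexity of $k$-SAT}, J. Comput. System Sci. \textbf{62} (2001).

\bibitem[IPZ01]{IPZ01} R. Impagliazzo, R. Paturi, and F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001).

\bibitem[KP05]{KP05} S. Klav\v{z}ar and I. Peterin, \emph{Characterizing subgraphs of Hamming graphs}, J. Graph Theory \textbf{49} (2005).

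\bibitem[Leh74]{Leh74} P. G. H. Lehot, \emph{An optimal algorithm to detect a line graph and output its root graph}, J. ACM \textbf{21} (1974).

\bibitem[PY96]{PY96} C. H. Papadimitriou and M. Yannakakis, \emph{On limited nondeterminism and the complexity of the V-C dimension}, J. Comput. System Sci. \textbf{53} (1996).

\bibitem[Rou73]{Rou73} N. D. Roussopoulos, \emph{A $\max\{m,n\}$ algorithm for determining the graph $H$ from its line graph $G$}, Inform. Process. Lett. \textbf{2} (1973).

\bibitem[Sab60]{Sab60} G. Sabidussi, \emph{Graph multiplication}, Math. Z. \textbf{72} (1960).

\bibitem[Tov84]{Tov84} C. A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. \textbf{8} (1984).

\bibitem[Whi32]{Whi32} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932).

\end{thebibliography}

\end{document}
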